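\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Zn}{{\mathbb{Z}^n}}
\newcommand{\Nz}{{\mathbb{N}_0}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}(\Rn)}
\newcommand{\PPlog}{\mathcal{P}^{\log}(\Rn)}
\newcommand{\W}{\mathcal{W}^{\alpha}_{\alpha_1,\alpha_2}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\A}{A^{\w}_{\px,\qx}}
\newcommand{\B}{B^{\w}_{\px,\qx}}
\newcommand{\F}{F^{\w}_{\px,\qx}}
\newcommand{\as}{a^{\w}_{\px,\qx}}
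\newcommand{\nm}[2]{\|#1\,|\,#2\|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of atomic and molecular decompositions]{A short proof of the atomic and molecular decompositions in variable exponent $2$-microlocal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Almeida and Caetano on atomic and molecular decompositions of $2$-microlocal Besov and Triebel--Lizorkin spaces with all exponents variable, including the convergence of the expansions in the spaces themselves. Everything is derived from one inequality, which we prove for both scales by factorizing the mixed quasi-norm and using the scalar maximal theorem. The argument also needs weaker assumptions on the exponent $q$ and on the molecules.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the description by atoms and molecules of the $2$-microlocal spaces $\B$ and $\F$. Our aim is a simpler proof of the main results of Almeida and Caetano \cite[Theorems~4.9, 4.12 and~5.1]{AC}: molecular series with suitable coefficients belong to these spaces, every element has an optimal atomic expansion, and for bounded exponents the series converge in the quasi-norm.

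Decompositions of this kind go back to Frazier and Jawerth \cite{FJ85,FJ90}. For variable smoothness and integrability they were obtained by Diening, H\"ast\"o and Roudenko \cite{DHR} in the Triebel--Lizorkin scale, and by Drihem \cite{Dr} in the Besov scale of Almeida and H\"ast\"o \cite{AH}. Kempka \cite{Ke} treated $2$-microlocal weights, with constant $q$ in the Besov case, and \cite{AC} removed that restriction. Convergence in the quasi-norm had been studied for constant exponents by Caetano \cite{Ca}.

The proof in \cite{AC} rests on five separately established results:
\begin{itemize}
\item a convolution inequality in $L_\px(\ell_\qx)$, obtained in \cite[Theorem~3.2]{DHR} from a vector-valued maximal inequality and a partition argument;
\item its counterpart in $\ell_\qx(L_\px)$, see \cite[Lemma~4.7]{AH} and \cite[Lemma~10]{KV};
\item a discrete convolution inequality \cite[Lemma~3.4]{AC2};
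\item the characterization by Peetre maximal functions \cite[Theorem~3.1]{AC2};
\item a Sobolev embedding of sequence spaces, used for the convergence in $\cS'$.
\end{itemize}
The later extension to Morrey spaces \cite{CK} follows the same route, and inequalities of the first two types also underlie the generalizations \cite{Go,YYZ}.

None of these results is assumed here. The first three are replaced by Proposition~\ref{pro:key}, whose proof takes less than a page. Its idea is to write a sequence in the unit ball as $u_\nu^{1/\qx}G_\nu$, with $\sum_\nu u_\nu$ bounded and $G_\nu$ bounded in $L_\px$, and to check that the operator in question preserves this form. The last two are not needed at all. Convergence in $\cS'$ is the main molecular estimate read at a single point, and the atomic coefficients are controlled by Nikolskii's inequality. Apart from elementary properties of the spaces, the only result we import is the boundedness of the scalar Hardy--Littlewood operator on $L_\px$.

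The statements obtained (see Sections~\ref{sec:dec} and~\ref{sec:conv}) contain those of \cite{AC} and are somewhat stronger. No decay condition is imposed on $q$, which may be unbounded also in the Triebel--Lizorkin case, and the $\log$-H\"older constants disappear from the conditions on the molecules. Sections~\ref{sec:prelim} and~\ref{sec:spaces} contain the key inequality and the definitions. The two decomposition theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $f\lesssim g$ if $f\le c\,g$ with $c$ independent of the functions, points and indices involved, and $f\approx g$ if the converse holds too. The space $\cS'$ of tempered distributions carries the weak topology. The Fourier transform is normalized so that $\widehat{f*g}=\hat f\,\hat g$. We put $j\wedge\nu:=\min\{j,\nu\}$ and $1/\infty:=0$.

\subsection{Variable exponents}

For measurable $p:\Rn\to(0,\infty]$, let $p^-$ and $p^+$ be its essential infimum and supremum, and write $p\in\PP$ if $p^->0$. The space $L_\px$ is defined by
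\[
\varrho_\px(f):=\int_\Rn|f(x)|^{p(x)}\,dx,\qquad
\nm{f}{L_\px}:=\inf\{\lambda>0:\varrho_\px(f/\lambda)\le1\},
\]
where $t^\infty$ means $0$ for $t\le1$ and $\infty$ for $t>1$.

We use the following basic facts from \cite[Section~3.2]{DHHR}. The conditions $\varrho_\px(f)\le1$ and $\nm{f}{L_\px}\le1$ are equivalent. Dominated convergence holds in $L_\px$ when $p^+<\infty$. If $p^-\ge1$, then the triangle inequality holds for series of non-negative functions and, with $1/p+1/p'=1$,
\begin{equation}\label{dual}
\nm{f}{L_\px}\approx\sup\Big\{\int_\Rn|f|\,V\,dx:\ V\ge0,\ \nm{V}{L_{p'(\cdot)}}\le1\Big\}
\end{equation}
for every measurable $f$.

A real function $g$ belongs to $C^{\log}_{\rm loc}$ if
\[
|g(x)-g(y)|\le\frac{c_{\log}(g)}{\log(e+1/|x-y|)},\qquad x\ne y.
\]
We write $p\in\PPlog$ if $p\in\PP$, $1/p\in C^{\log}_{\rm loc}$ and $|1/p(x)-g_\infty|\lesssim1/\log(e+|x|)$ for some number $g_\infty$. Let $\cM$ be the Hardy--Littlewood maximal operator. By \cite[Theorem~4.3.8]{DHHR},
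\begin{equation}\label{max}
\nm{\cM f}{L_\px}\lesssim\nm{f}{L_\px}\qquad\text{if } p\in\PPlog\text{ and }p^->1.
\end{equation}
Put $\eta_{\nu,R}(x):=2^{\nu n}(1+2^\nu|x|)^{-R}$. Splitting $\Rn$ into dyadic annuli shows that $\eta_{\nu,R}*|f|\lesssim\cM f$ for $R>n$, uniformly in $\nu$.

The regularity of $q$ will enter only through the next lemma, a variant of \cite[Lemma~6.1]{DHR} and \cite[Lemma~19]{KV}.

\begin{lemma}\label{lem:log}
Let $1/q\in C^{\log}_{\rm loc}$, $c_q:=c_{\log}(1/q)$ and $\varepsilon>0$. If $j\in\Nz$ and $2^{-\varepsilon j}\le t\le3$, then
\[
t^{1/q(y)}\lesssim t^{1/q(x)}(1+2^j|x-y|)^{\varepsilon c_q},\qquad x,y\in\Rn.
\]
\end{lemma}

\begin{proof}
Let $x\ne y$ and $s:=|1/q(x)-1/q(y)|\le c_q$. Then $t^{1/q(y)-1/q(x)}\le3^s2^{\varepsilon js}$. Now use $2^j\le(1+2^j|x-y|)(e+1/|x-y|)$ and $(e+1/|x-y|)^s\le e^{c_q}$.
\end{proof}

\subsection{Variable exponent mixed sequence spaces}

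Let $p,q\in\PP$, and let $f=(f_\nu)_{\nu\in\Nz}$ be a sequence of measurable functions. Following \cite{DHR} and \cite{AH}, one sets
\begin{align*}
\nm{f}{L_\px(\ell_\qx)}&:=\big\|\,\nm{(f_\nu(x))_\nu}{\ell_{q(x)}}\,\big|\,L_\px\big\|,\\
\nm{f}{\ell_\qx(L_\px)}&:=\inf\{\mu>0:\varrho(f/\mu)\le1\},
\end{align*}
where
\begin{equation}\label{mod}
\varrho(f):=\sum_{\nu=0}^\infty\inf\big\{u>0:\varrho_\px\big(f_\nu/u^{1/\qx}\big)\le1\big\}.
\end{equation}
The letter $X$ stands for $\ell_\qx(L_\px)$ (the \emph{$B$-case}) or for $L_\px(\ell_\qx)$ (the \emph{$F$-case}). Both are quasi-normed spaces, and their quasi-norms are monotone in $|f_\nu|$. Directly from the definitions, the substitution $(f_\nu,p,q)\mapsto(|f_\nu|^r,p/r,q/r)$ raises the quasi-norm to the power $r>0$.

Call $(u_\nu,G_\nu)_\nu$ a \emph{$C$-pair} if $u_\nu>0$ and $G_\nu\ge0$ are measurable functions such that
\[
\sum_\nu u_\nu\le C\quad\text{a.e.},\qquad \sup_\nu\nm{G_\nu}{L_\px}\le C,
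\]
and if, in addition, \emph{$u_\nu$ does not depend on $x$ in the $B$-case, and $G_\nu=G$ does not depend on $\nu$ in the $F$-case}.

\begin{lemma}\label{lem:fac}
Consider the inequalities
\begin{equation}\label{fac}
|f_\nu|\le u_\nu^{1/\qx}G_\nu\quad\text{a.e.},\qquad\nu\in\Nz.
\end{equation}
\begin{enumerate}
\item[(i)] If $\nm fX<1$, then \eqref{fac} holds for a $2$-pair with $\nm{G_\nu}{L_\px}\le1$.
\item[(ii)] If \eqref{fac} holds for a $C$-pair with $C\ge1$, then $\nm fX\le C^{1+1/q^-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the $B$-case $\varrho(f)\le1$. Choose $u_\nu$ in the $\nu$-th set in \eqref{mod}, within $2^{-\nu-1}$ of its infimum, and let $G_\nu:=|f_\nu|/u_\nu^{1/\qx}$. In the $F$-case let $G(x):=\nm{(f_\nu(x))_\nu}{\ell_{q(x)}}$ and $u_\nu:=2^{-\nu-1}+(|f_\nu|/G)^{\qx}$, omitting the last term where $q=\infty$ or $G\in\{0,\infty\}$.

(ii) Dividing $f$ by $C^{1+1/q^-}$, and $u_\nu$, $G_\nu$ by $C$, we may assume $C=1$. Then $\varrho(f)\le\sum_\nu u_\nu\le1$ in the $B$-case, and $\nm{(f_\nu(x))_\nu}{\ell_{q(x)}}\le G(x)$ a.e.\ in the $F$-case.
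\end{proof}

\subsection{The key inequality}

From now on we assume that
\begin{equation}\label{standing}
p\in\PPlog,\quad q\in\PP,\quad 1/q\in C^{\log}_{\rm loc},\quad\text{and } p^+<\infty\text{ in the $F$-case}.
\end{equation}
We put $r_0:=\min\{1,p^-\}$ in the $B$-case, $r_0:=\min\{1,p^-,q^-\}$ in the $F$-case, and
\[
\sigma:=n/r_0-n.
\]

\begin{proposition}\label{pro:key}
Let $0<r<r_0$, $\delta>0$, $R>n$, and define
\[
T_jf:=\sum_{\nu=0}^\infty2^{-\delta|j-\nu|}\,\eta_{j\wedge\nu,R}*|f_\nu|^r,\qquad j\in\Nz.
\]
Then $\nm{((T_jf)^{1/r})_j}{X}\lesssim\nm fX$.
\end{proposition}

\begin{proof}
\emph{Step 1}: A pointwise bound. After the substitution $(f_\nu,p,q)\mapsto(|f_\nu|^r,p/r,q/r)$, it is enough to treat $r=1$, assuming $p^->1$ and, in the $F$-case, also $q^->1$. By homogeneity let $\nm fX<1$, and take $(u_\nu,G_\nu)_\nu$ from Lemma~\ref{lem:fac}(i). By Lemma~\ref{lem:fac}(ii), it suffices to find a $C$-pair $(t_j,H_j)_j$ with $T_jf\lesssim t_j^{1/\qx}H_j$ a.e., where $C$ does not depend on $f$.

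Fix $\varepsilon>0$ so small that $R':=R-\varepsilon c_q>n$ and $\delta':=\delta-\varepsilon c_q>\varepsilon/q^-$, and put
\[
k_{j\nu}:=2^{-\delta'|j-\nu|}\,\eta_{j\wedge\nu,R'}.
\]
Write $u_\nu^{1/q(y)}=t^{1/q(y)}(u_\nu/t)^{1/q(y)}$ inside the convolution and apply Lemma~\ref{lem:log} to the first factor. Since $1+2^j|z|\le2^{|j-\nu|}(1+2^{j\wedge\nu}|z|)$, we obtain, for every $x\in\Rn$ and every number $t\in[2^{-\varepsilon j},3]$,
\begin{equation}\label{point}
T_jf(x)\lesssim t^{1/q(x)}\sum_\nu\Big(k_{j\nu}*\big[(u_\nu/t)^{1/\qx}G_\nu\big]\Big)(x).
\end{equation}
It remains to choose $t$.

\emph{Step 2}: The $B$-case. The numbers
\[
t_j:=2^{-\varepsilon j}+\sum_\nu2^{-\varepsilon|j-\nu|}u_\nu\in[2^{-\varepsilon j},3]
\]
satisfy $\sum_jt_j\lesssim1$ and $u_\nu/t_j\le2^{\varepsilon|j-\nu|}$. Hence \eqref{point} with $t=t_j$ gives
\[
T_jf\lesssim t_j^{1/\qx}H_j,\qquad H_j:=\sum_\nu2^{-(\delta'-\varepsilon/q^-)|j-\nu|}\cM G_\nu.
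\]
By \eqref{max} and the triangle inequality, $\nm{H_j}{L_\px}\lesssim1$.

\emph{Step 3}: The $F$-case. Put
\[
S_j:=\sum_\nu k_{j\nu}*(u_\nu G),\qquad S:=\sum_jS_j.
\]
Let $V\ge0$ and $\nm{V}{L_{p'(\cdot)}}\le1$. The kernels are even and $\sum_\nu u_\nu\le2$, so
\[
\int SV=\sum_\nu\int u_\nu G\sum_jk_{j\nu}*V\lesssim\int G\,\cM V\lesssim1.
\]
Here we used \eqref{dual}, and \eqref{max} for $p'$, which is allowed because $p^+<\infty$. Thus $\nm{S}{L_\px}\lesssim1$ by \eqref{dual}; in particular, $S<\infty$ a.e.

Since $q\ge1$, we have $(u_\nu/t)^{1/\qx}\le1+u_\nu/t$, and \eqref{point} yields
\[
T_jf(x)\lesssim t^{1/q(x)}\big(\cM G(x)+S_j(x)/t\big).
\]
At each $x$ with $S(x)<\infty$ choose $t=t_j(x):=2^{-\varepsilon j}+S_j(x)/S(x)$, where $0/0:=0$. Then $t_j\in[2^{-\varepsilon j},2]$, $\sum_jt_j\lesssim1$ and
\[
T_jf\lesssim t_j^{1/\qx}H,\qquad H:=\cM G+S,\qquad\nm{H}{L_\px}\lesssim1.\qedhere
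\]
\end{proof}

\begin{remark}
Several ingredients above are borrowed. Factorizations like \eqref{fac} are familiar from Calder\'on products \cite{Cal}. Raising a small quantity to a power of $2^{-j}$, so that it can be moved across a convolution, is the device of \cite[Lemma~4.7]{AH}. The sequence $t_j$ of Step~2 is a frequency envelope in the sense of Tao \cite{Tao}. The bound for $S$ is the classical duality argument behind Stein's vector-valued inequality \cite{St}. What seems to be new is \eqref{point} with a free parameter $t$, together with the choice of $t$ in Step~3.
\end{remark}

\section{$2$-microlocal spaces with variable integrability}\label{sec:spaces}

Let $\alpha\ge0$ and $\alpha_1\le\alpha_2$. Throughout, $\w=(w_j)_{j\in\Nz}$ is a sequence in the class $\W$. This means that the $w_j$ are positive measurable functions with
\begin{equation}\label{weights}
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha,\qquad2^{\alpha_1}w_j(x)\le w_{j+1}(x)\le2^{\alpha_2}w_j(x)
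\end{equation}
for all $x,y$ and $j$.

We also fix an \emph{admissible system} $(\varphi_j)_{j\in\Nz}$. Thus $\varphi_0,\varphi\in\cS$ and $\varphi_j=2^{jn}\varphi(2^j\cdot)$ for $j\ge1$, where
\begin{itemize}
\item $\hat\varphi_0$ is supported in $\{|\xi|\le2\}$ and has no zeros in $\{|\xi|\le\frac53\}$;
\item $\hat\varphi$ is supported in $\{\frac12\le|\xi|\le2\}$ and has no zeros in $\{\frac35\le|\xi|\le\frac53\}$.
\end{itemize}

\begin{definition}
The space $\A$ consists of those $f\in\cS'$ for which
\[
\nm{f}{\A}:=\nm{(w_j\,(\varphi_j*f))_j}{X}<\infty.
\]
It is denoted by $\B$ in the $B$-case and by $\F$ in the $F$-case.
\end{definition}

We do not assume that this space is independent of the admissible system. That fact will come out in Corollary~\ref{cor:char}.

\section{Atomic and molecular decompositions}\label{sec:dec}

For $\nu\in\Nz$ and $m\in\Zn$, let $Q_{\nu m}$ be the closed axis-parallel cube with centre $x_{\nu m}:=2^{-\nu}m$ and side length $2^{-\nu}$. Its characteristic function is $\chi_{\nu m}$, and $dQ_{\nu m}$ is its concentric dilate by the factor $d$.

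\begin{definition}
Let $K,L\in\Nz$, $M>0$ and $d>1$. Let $a_{\nu m}$, $\nu\in\Nz$, $m\in\Zn$, be $C^K$-functions such that $\int x^\gamma a_{\nu m}(x)\,dx=0$ whenever $\nu\ge1$ and $|\gamma|<L$. They form a \emph{family of $(K,L,M)$-molecules} if
\[
|D^\gamma a_{\nu m}(x)|\le2^{\nu|\gamma|}(1+2^\nu|x-x_{\nu m}|)^{-M},\qquad|\gamma|\le K,
\]
and a \emph{family of $(K,L,d)$-atoms} if
\[
\supp a_{\nu m}\subset dQ_{\nu m}\qquad\text{and}\qquad|D^\gamma a_{\nu m}(x)|\le2^{\nu|\gamma|},\qquad|\gamma|\le K.
\]
\end{definition}

\begin{definition}
With complex numbers $\lambda=(\lambda_{\nu m})$ we associate the functions
\begin{equation}\label{h}
h_\nu:=\sum_{m\in\Zn}|\lambda_{\nu m}|\,w_\nu(x_{\nu m})\,\chi_{\nu m},\qquad h:=(h_\nu)_\nu.
\end{equation}
The space $\as$ consists of those $\lambda$ for which $\nm{\lambda}{\as}:=\nm hX<\infty$.
\end{definition}

Recall that \eqref{standing} and \eqref{weights} are in force. We begin with the passage from coefficients to distributions.

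\begin{theorem}\label{thm:syn}
Let $(a_{\nu m})$ be a family of $(K,L,M)$-molecules with
\begin{equation}\label{KLM}
K>\alpha_2,\qquad L>\sigma-\alpha_1,\qquad M>L+2n+\alpha+\sigma,
\end{equation}
and let $\lambda\in\as$.
\begin{enumerate}
\item[(a)] The family $(\lambda_{\nu m}a_{\nu m})_{\nu,m}$ is summable in $\cS'$, and its sum equals
\begin{equation}\label{g}
g=\sum_{\nu=0}^\infty\sum_{m\in\Zn}\lambda_{\nu m}a_{\nu m}.
\end{equation}
Each inner sum converges absolutely at every point, and it converges in $\cS'$ to the regular distribution so defined.
\item[(b)] We have $\nm g\A\lesssim\nm\lambda\as$, with a constant independent of $\lambda$ and of the molecules.
\end{enumerate}
\end{theorem}

For every $M>0$, multiplication by $(1+d\sqrt n/2)^{-M}$ turns $(K,L,d)$-atoms into $(K,L,M)$-molecules. Hence this theorem, and Theorem~\ref{thm:conv} below, also hold for atoms, with the condition on $M$ deleted.

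\begin{remark}
In \cite[Theorem~4.9]{AC} it is assumed that $p,q\in\PPlog$, that $p^+,q^+<\infty$ in the $F$-case, and that
\[
K>\alpha_2,\qquad L>\sigma-\alpha_1+c,\qquad M>L+2n+2\alpha+\max\{1,2c_{\log}(1/p)\}\,\sigma+c,
\]
where $c=c_{\log}(1/q)$ in the $B$-case and $c=0$ in the $F$-case. These assumptions imply \eqref{standing} and \eqref{KLM}. The auxiliary \cite[Proposition~4.6]{AC} gives convergence in $\cS'$ in a different range of parameters; we neither use nor reprove it.
\end{remark}

The opposite direction, which contains \cite[Theorem~4.12]{AC}, requires no relation between the parameters.

\begin{theorem}\label{thm:ana}
Let $K,L\in\Nz$ and $d>1$.
\begin{enumerate}
\item[(a)] Every $f\in\cS'$ can be written as
\begin{equation}\label{f}
f=\sum_{\nu=0}^\infty\sum_{m\in\Zn}\lambda_{\nu m}a_{\nu m}
\end{equation}
with a family of $(K,L,d)$-atoms $a_{\nu m}\in\cS$. Both sums converge in $\cS'$, and the inner one also pointwise. The atoms and the coefficients $\lambda(f)=(\lambda_{\nu m})$ do not depend on $p$, $q$, $\w$ or the admissible system.
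\item[(b)] If $f\in\A$, then $\nm{\lambda(f)}\as\lesssim\nm f\A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:char}
Assume \eqref{KLM} and let $d>1$. A distribution $f\in\cS'$ belongs to $\A$ if and only if it has a representation \eqref{f} with $\lambda\in\as$ and $(K,L,d)$-atoms. The infimum of $\nm\lambda\as$ over these representations is equivalent to $\nm f\A$. The same holds with $(K,L,M)$-molecules. In particular, all admissible systems define the same space, with equivalent quasi-norms.
\end{corollary}

\begin{proof}
Combine the two theorems. The resulting description does not mention the admissible system, which gives the last assertion.
\end{proof}

\section{On the type of convergence}\label{sec:conv}

The next result contains \cite[Theorem~5.1]{AC}. As there and in \cite{Ca}, one applies the molecular estimate to the remainders of the series.

\begin{theorem}\label{thm:conv}
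In the situation of Theorem~\ref{thm:syn}, let $q^+<\infty$. Then the outer sum in \eqref{g} converges in $\A$. If also $p^+<\infty$, then the family $(\lambda_{\nu m}a_{\nu m})_{\nu,m}$ is summable to $g$ in $\A$, and the inner sums converge in $\A$ as well.
\end{theorem}

\begin{proof}
We may assume $\nm hX<1$. For $P\subset\Nz\times\Zn$, let $\lambda^P$ be $\lambda$ with the entries indexed by $P$ replaced by zero. Theorem~\ref{thm:syn} gives
\begin{equation}\label{rem}
\Big\|g-\sum_{(\nu,m)\in P}\lambda_{\nu m}a_{\nu m}\,\Big|\,\A\Big\|\lesssim\nm{\lambda^P}\as.
\end{equation}

\emph{Step 1}: The sequence $h^J:=(0,\dots,0,h_{J+1},h_{J+2},\dots)$ tends to $0$ in $X$. In the $F$-case this follows from dominated convergence, since $p^+,q^+<\infty$. In the $B$-case, apply Lemma~\ref{lem:fac}(i) to $h$ and put $\tau_J:=\sum_{\nu>J}u_\nu$. Once $\tau_J\le1$, we have
\[
\tau_J^{-1/q^+}h_\nu\le(u_\nu/\tau_J)^{1/\qx}G_\nu.
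\]
Hence $\varrho(\tau_J^{-1/q^+}h^J)\le\sum_{\nu>J}u_\nu/\tau_J=1$, and so $\nm{h^J}X\le\tau_J^{1/q^+}\to0$. By \eqref{rem} with $P=\{\nu\le J\}$, the outer sum converges in $\A$.

\emph{Step 2}: Let $p^+<\infty$, and let $h_{\nu,D}$ be the part of the sum \eqref{h} with $|m|>D$. As $h_\nu\in L_\px$, dominated convergence gives $h_{\nu,D}\to0$ in $L_\px$ when $D\to\infty$. A sequence with a single non-zero entry has $X$-quasi-norm at most the $L_\px$-quasi-norm of that entry. So, if $P\supset\{\nu\le J,\ |m|\le D\}$, the quasi-triangle inequality gives
\[
\nm{\lambda^P}\as\lesssim\nm{h^J}X+c_J\sum_{\nu\le J}\nm{h_{\nu,D}}{L_\px}.
\]
The right-hand side is made arbitrarily small by choosing first $J$ and then $D$. By \eqref{rem}, the family is summable in $\A$. Applying this to the coefficients of a single level $\nu$ gives the claim on the inner sums.
\end{proof}

\begin{corollary}
If $p^+,q^+<\infty$, then $\cS$ is dense in $\A$.
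\end{corollary}

\begin{proof}
A Schwartz function is a multiple of a molecule $a_{00}$, so $\cS\subset\A$. For $f\in\A$, take \eqref{f} with $K,L$ as in \eqref{KLM}. Its finite partial sums lie in $\cS$ and approximate $f$ by Theorem~\ref{thm:conv}.
\end{proof}

\section{Proofs of the decomposition theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:syn}}

We need the usual consequence of Taylor's formula (compare \cite[Lemma~3.3]{FJ85}).

\begin{lemma}\label{lem:taylor}
Let $i,l,k\in\Nz$ with $i\le l$, and let $N\ge0$, $M'>N+k+n$. Suppose that $U\in C^k$ and
\[
|D^\gamma U(z)|\le2^{i|\gamma|}(1+2^i|z|)^{-N}\quad(|\gamma|\le k),\qquad|V(y)|\le(1+2^l|y|)^{-M'},
\]
and that the moments of $V$ of order less than $k$ vanish. Then
\[
|U*V(z)|\lesssim2^{-(l-i)k-ln}(1+2^i|z|)^{-N}.
\]
\end{lemma}

\begin{proof}
In $\int U(z-y)V(y)\,dy$ we may subtract from $U(z-y)$ its Taylor polynomial in $y$ of degree $k-1$ (nothing if $k=0$). Up to a constant, the remainder is at most
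\[
(2^i|y|)^k\sup_{0\le s\le1}(1+2^i|z-sy|)^{-N}\le2^{-(l-i)k}(1+2^l|y|)^{k+N}(1+2^i|z|)^{-N}.
\]
Multiply by $|V(y)|$ and integrate.
\end{proof}

\emph{Step 1}: The main estimate. By \eqref{KLM} we can choose $r<r_0$ close to $r_0$, and then $N$, such that
\[
L+n+\alpha_1>n/r,\qquad n/r+\alpha<N<M-L-n.
\]
Let $T_j$ be the operators of Proposition~\ref{pro:key} with this $r$ and with
\[
R:=r(N-\alpha)>n,\qquad\delta:=\min\{r(K-\alpha_2),\ r(L+n+\alpha_1)-n\}>0.
\]
Write $E:=1+2^{j\wedge\nu}|x-x_{\nu m}|$. We apply Lemma~\ref{lem:taylor} to $2^{-jn}\varphi_j$ and $a_{\nu m}(\cdot+x_{\nu m})$, up to constant factors. If $\nu\ge j$, the molecule plays the role of $V$, with $M'=M$, and with $k=L$ for $\nu>j$ and $k=0$ for $\nu=j$. If $\nu<j$, the molecule plays the role of $U$, with $k=K$; here all moments of $\varphi_j$ vanish and $M'$ can be arbitrarily large. This gives
\begin{equation}\label{kernel}
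|\varphi_j*a_{\nu m}(x)|\lesssim E^{-N}\cdot
\begin{cases}2^{-(\nu-j)(L+n)},&\nu\ge j,\\ 2^{-(j-\nu)K},&\nu<j.\end{cases}
\end{equation}
Using the first inequality in \eqref{weights} at level $j\wedge\nu$, we also have
\[
w_j(x)\lesssim w_\nu(x_{\nu m})\,E^{\alpha}\cdot
\begin{cases}2^{-(\nu-j)\alpha_1},&\nu\ge j,\\ 2^{(j-\nu)\alpha_2},&\nu<j.\end{cases}
\]
Moreover, $E\approx1+2^{j\wedge\nu}|x-y|$ for $y\in Q_{\nu m}$. Therefore
\begin{equation}\label{single}
\begin{split}
\big|w_j(x)\,\lambda_{\nu m}\,\varphi_j*a_{\nu m}(x)\big|^r
&\lesssim2^{-\delta|j-\nu|}\,2^{(j\wedge\nu-\nu)n}E^{-R}\,|\lambda_{\nu m}w_\nu(x_{\nu m})|^r\\
&\approx2^{-\delta|j-\nu|}\int_{Q_{\nu m}}\eta_{j\wedge\nu,R}(x-y)\,h_\nu(y)^r\,dy.
\end{split}
\end{equation}
Summing over $\nu$ and $m$, and using $r\le1$, we obtain
\begin{equation}\label{main}
w_j(x)\sum_{\nu,m}|\lambda_{\nu m}|\,|\varphi_j*a_{\nu m}(x)|\lesssim(T_jh(x))^{1/r},\qquad x\in\Rn,\ j\in\Nz.
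\end{equation}

\emph{Step 2}: Proof of (a). By Proposition~\ref{pro:key} and Lemma~\ref{lem:fac}(i), $T_0h$ is finite a.e. Since $T_0h(0)\le(1+|x|)^R\,T_0h(x)$ for all $x$, it is finite at the origin.

For $j=0$, Step~1 used nothing about $\varphi_0$ except a bound for the seminorm
\[
\mathfrak p(\varphi_0):=\max_{|\gamma|\le L}\ \sup_z\,(1+|z|)^N|D^\gamma\varphi_0(z)|.
\]
We may thus replace $\varphi_0$ by $\psi(-\cdot)$, for any $\psi\in\cS$, and read \eqref{main} at $j=0$, $x=0$:
\[
\sum_{\nu,m}|\lambda_{\nu m}|\,|\langle a_{\nu m},\psi\rangle|\lesssim w_0(0)^{-1}(T_0h(0))^{1/r}\,\mathfrak p(\psi).
\]
Hence $\langle g,\psi\rangle:=\sum_{\nu,m}\lambda_{\nu m}\langle a_{\nu m},\psi\rangle$ defines a tempered distribution. The series converges absolutely, so it can be summed in any order, in particular as in \eqref{g}.

Finally, $|a_{\nu m}(x)|$ itself obeys the bound \eqref{kernel} with $j=\nu$, and therefore also \eqref{single}. Summing over $m$ gives
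\[
\Big(w_\nu(x)\sum_m|\lambda_{\nu m}a_{\nu m}(x)|\Big)^r\lesssim\eta_{\nu,R}*h_\nu^r(x)\le2^{\nu(n+\delta)}(1+|x|)^R\,T_0h(0).
\]
By \eqref{weights}, $1/w_\nu$ has at most polynomial growth, and hence so does $\sum_m|\lambda_{\nu m}a_{\nu m}|$. Dominated convergence now identifies the pointwise inner sum with its sum in $\cS'$.

\emph{Step 3}: Proof of (b). Testing $g$ on $\varphi_j(x-\cdot)$ and using \eqref{main}, we get $w_j|\varphi_j*g|\lesssim(T_jh)^{1/r}$. Proposition~\ref{pro:key} then gives $\nm g\A\lesssim\nm hX$.\qed

\subsection{Proof of Theorem~\ref{thm:ana}}

The construction of the atoms is that of \cite[Theorem~2.6]{FJ85}, also used in \cite{Ke,AC}. We choose the reproducing formula so that it factors through every admissible system.

\emph{Step 1}: Proof of (a). Take $\kappa_0\in C^\infty$ with $\kappa_0\ge0$ and $\int\kappa_0=1$, supported in $\{|x|\le\frac12\min\{1,d-1\}\}$. For $|\xi|\le2$ we have $\operatorname{Re}\hat\kappa_0(\xi)=\int\kappa_0(x)\cos(x\cdot\xi)\,dx>0$. Put
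\[
\kappa_\nu:=2^{\nu n}(\Delta^L\kappa_0)(2^\nu\cdot),\qquad\nu\ge1.
\]
For $\nu\ge1$, the moments of $\kappa_\nu$ of order less than $L$ vanish, and $\hat\kappa_\nu(\xi)\ne0$ for $0<|\xi|\le2^{\nu+1}$.

Take also $\omega_0\in C^\infty$, equal to $1$ on $\{|\xi|\le\frac65\}$ and supported in $\{|\xi|\le\frac53\}$. For $\nu\ge1$, the function $\omega_\nu:=\omega_0(2^{-\nu}\cdot)-\omega_0(2^{1-\nu}\cdot)$ is supported in $\{\frac35\le2^{-\nu}|\xi|\le\frac53\}$. Thus neither $\hat\kappa_\nu$ nor $\hat\varphi_\nu$ vanishes on $\supp\omega_\nu$, for any $\nu\ge0$, and
\[
\hat\psi_\nu:=\omega_\nu/\hat\kappa_\nu,\qquad\hat\theta_\nu:=\hat\psi_\nu/\hat\varphi_\nu
\]
define Schwartz functions $\psi_\nu$ and $\theta_\nu$. Since $\sum_{\nu\le J}\omega_\nu=\omega_0(2^{-J}\cdot)$, we have
\begin{equation}\label{repro}
f=\sum_{\nu=0}^\infty\kappa_\nu*\psi_\nu*f\qquad\text{in }\cS'.
\end{equation}
Fix $C>0$ such that $\nm{D^\gamma\kappa_\nu}{L_1}\le C2^{\nu|\gamma|}$ for all $\nu$ and all $|\gamma|\le K$. Define
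\[
\lambda_{\nu m}:=C\sup_{Q_{\nu m}}|\psi_\nu*f|,\qquad a_{\nu m}:=\lambda_{\nu m}^{-1}\,\kappa_\nu*\big(\chi_{\nu m}\,(\psi_\nu*f)\big),
\]
with $a_{\nu m}:=0$ if $\lambda_{\nu m}=0$. These functions are smooth, are supported in $dQ_{\nu m}$, and satisfy $|D^\gamma a_{\nu m}|\le2^{\nu|\gamma|}$ for $|\gamma|\le K$. They inherit the vanishing moments of $\kappa_\nu$. So they form a family of $(K,L,d)$-atoms in $\cS$, and their definition involves none of $p,q,\w,\varphi_\nu$.

The sum $\sum_m\lambda_{\nu m}a_{\nu m}$ is locally finite and equals $\kappa_\nu*\psi_\nu*f$. Its partial sums are dominated by $|\kappa_\nu|*|\psi_\nu*f|$, which has at most polynomial growth, so it converges in $\cS'$ too. Now \eqref{f} follows from \eqref{repro}.

\emph{Step 2}: Proof of (b). Fix $0<r<r_0$ and $R>n$. We recall the classical argument for Nikolskii's inequality (see \cite[Chapter~1]{Tr}). Let $U\in\cS$ with $\supp\hat U\subset\{|\xi|\le2^{\nu+2}\}$. Then $U=U*2^{\nu n}\beta(2^\nu\cdot)$, where $\beta\in\cS$ is fixed and $\hat\beta=1$ on $\{|\xi|\le4\}$. Hence $\sup|U|\lesssim2^{\nu n}\int|U|$. Inserting this into $\int|U|\le\sup|U|^{1-r}\int|U|^r$ gives
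\begin{equation}\label{nik}
\Big(\int|U|\Big)^r\lesssim2^{\nu n(1-r)}\int|U|^r.
\end{equation}

Put $f_\nu:=\varphi_\nu*f$, so that $\psi_\nu*f=\theta_\nu*f_\nu$. For each $z\in\Rn$, \eqref{nik} applies to $U(y):=\theta_\nu(z-y)f_\nu(y)$, because $f_\nu$ and its derivatives have at most polynomial growth and both factors have spectrum in $\{|\xi|\le2^{\nu+1}\}$. For $\nu\ge1$ we have $\theta_\nu=2^{\nu n}\theta(2^\nu\cdot)$ with a fixed $\theta\in\cS$. Consequently, uniformly in $\nu\ge0$,
\[
|\psi_\nu*f(z)|^r\lesssim\int\eta_{\nu,R+\alpha r}(z-y)\,|f_\nu(y)|^r\,dy.
\]
If $x,z\in Q_{\nu m}$, then $1+2^\nu|z-y|\approx1+2^\nu|x-y|$ and $w_\nu(x_{\nu m})\lesssim w_\nu(y)(1+2^\nu|x-y|)^\alpha$ for all $y$. Taking the supremum over $z\in Q_{\nu m}$, we find that the functions \eqref{h} associated with $\lambda(f)$ satisfy
\[
h_\nu^r\lesssim\eta_{\nu,R}*|w_\nu f_\nu|^r\le T_\nu\big((w_jf_j)_j\big)\qquad\text{a.e.},
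\]
where $T_\nu$ is taken with $\delta=1$. By Proposition~\ref{pro:key},
\[
\nm{\lambda(f)}\as=\nm hX\lesssim\nm{(w_jf_j)_j}X=\nm f\A,
\]
which completes the proof.\qed

\end{document}
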